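\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\law}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\DN}{\mathcal{DN}}
\newcommand{\CC}{\mathcal C}
\newcommand{\An}{\mathcal A_n}
\newcommand{\tAn}{\widetilde{\mathcal A}_n}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\e}{\varepsilon}
\newcommand{\ej}{e^{(j)}}
\newcommand{\Lbar}{\overline\Lambda}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Multivariate approximation in total variation:\\
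a short proof of discrete normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Barbour, Luczak and Xia on
discrete normal approximation in total variation for random vectors in~$\Z^d$. The
vector is spread uniformly over its lattice cell, and is then compared with a normal
vector along the Ornstein--Uhlenbeck semigroup. The proof needs weaker assumptions than the
original, and gives smaller powers of the dimension. We also apply it to linear regression pairs.
\end{abstract}

\section{Introduction}\label{intro}

In Theorem~2.4 of Barbour, Luczak \& Xia (2018b) (Part~II), Stein's method is used to
bound the total variation distance between the law of a random vector $W\in\Z^d$ and
the discrete normal distribution $\DN_d(nc,n\Sigma)$. The latter is the law of the lattice point
nearest to a random vector with distribution $\NN_d(nc,n\Sigma)$. Their proof passes through a
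third distribution, the equilibrium of a Markov jump process confined to a large ball,
and it rests on the analysis of that process and of its Stein equation in
Barbour, Luczak \& Xia (2018a) (Part~I). In this paper, we prove the theorem directly, using no
result from either part.

The statement needs some notation. Let $c\in\R^d$, and let $A$ be a Hurwitz matrix, so that
its spectrum lies in the open left half plane. Let $\Sigma$ and~$\sigma^2$ be symmetric positive
definite matrices related by
\begin{equation}\label{lyap}
  A\Sigma+\Sigma A^T+\sigma^2\ =\ 0,
\end{equation}
and put $\Lbar:=d^{-1}\tr(\sigma^2)$. For $h\colon\Z^d\to\R$, write
$\Delta_jh(w):=h(w+\ej)-h(w)$, where $\ej$ is the $j$-th coordinate vector, and
$\Delta^2_{jk}h:=\Delta_j\Delta_kh$. The Stein operator of Part~II is
\begin{equation}\label{disc-op}
  \tAn h(w)\ :=\ \frac n2\tr(\sigma^2\Delta^2h(w))+\Delta h(w)^TA(w-nc).
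\end{equation}
We denote by $\|h\|_{a,\infty}$, $\|\Delta h\|_{a,\infty}$ and $\|\Delta^2h\|_{a,\infty}$ the suprema of
$|h(w)|$, $|\Delta_jh(w)|$ and $|\Delta^2_{jk}h(w)|$, taken over all $j,k$ and all~$w$ with $|w-nc|\le a$.
The index~$a$ is dropped when $w$ ranges over the whole of~$\Z^d$. For vectors, $|\cdot|$ and $|\cdot|_1$
are the Euclidean and $\ell_1$ norms. For matrices, $\|M\|$ is the spectral norm and
$\|M\|_1:=\sum_{j,k}|M_{jk}|\le d^{3/2}\|M\|$. If $M$ is positive definite, its extreme
eigenvalues are $\lmin(M)$ and $\lmax(M)$, its condition number is~$\rho(M)$, and
$\Sp'(M):=\{\lmin(M),\lmax(M),d^{-1}\tr M\}$. Constants are allowed to depend on the parameters
\begin{equation}\label{params}
  \|A\|/\Lbar,\qquad \Sp'(\sigma^2/\Lbar),\qquad \Sp'(\Sigma).
\end{equation}

\begin{theorem}[Part II, Theorem 2.4]\label{main}
Suppose that $W\in\Z^d$ has mean~$\mu$ and positive definite covariance matrix~$V$, and put
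$n:=\lceil d^{-1}\tr V\rceil$, $c:=\mu/n$ and $\Sigma:=V/n$. Take any Hurwitz matrix~$A$ for which
the matrix~$\sigma^2$ determined by~\eqref{lyap} is positive definite, and any
\[
  0\ <\ \eta\ \le\ \eta_0\ :=\ \frac16\min\Bigl\{\sqrt{\lmin(\Sigma)},\,
        \frac{\lmin(\sigma^2)}{24\|A\|\sqrt{\rho(\Sigma)}}\Bigr\}.
\]
Assume that, for non-negative $\e_1,\e_{20},\e_{21}$ and~$\e_{22}$,
\begin{enumerate}
\item[\rm(a)] $\dtv(\law(W),\law(W+\ej))\le\e_1$ for $1\le j\le d$;
\item[\rm(b)] every $h\colon\Z^d\to\R$ satisfies
\begin{multline*}
  \bigl|\E\{\tAn h(W)I[|W-nc|\le n\eta]\}\bigr|\\
  \le\ \Lbar\bigl(\e_{20}\|h\|_{3n\eta_0/2,\infty}+\e_{21}n^{1/2}\|\Delta h\|_{3n\eta_0/2,\infty}
        +\e_{22}n\|\Delta^2h\|_{3n\eta_0/2,\infty}\bigr).
\end{multline*}
\end{enumerate}
Then, provided that $n\ge n_0(\eta)$,
\begin{multline}\label{main-bound}
  \dtv(\law(W),\DN_d(nc,n\Sigma))\\
  \le\ C(\eta)\bigl(d^3n^{-1/2}+d^4\e_1+\e_{20}+d^{1/4}\e_{21}+d^{1/2}\e_{22}\bigr)\log n,
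\end{multline}
where $C(\eta)$ and $n_0(\eta)$ are continuous functions of~$\eta$ and of the
parameters~\eqref{params}, and have no further dependence on $d$ or~$n$.
\end{theorem}

Our argument gives somewhat more. One can take $n_0(\eta)=2$, the restriction $\eta\le\eta_0$ is
unnecessary, and the right hand side of~\eqref{main-bound} can be replaced by
\begin{equation}\label{better}
  C\bigl\{\bigl(dn^{-1/2}+\eta^{-2}d^{5/2}n^{-1}+d^{3/2}\e_1+\e_{20}+\e_{22}\bigr)\log n+\e_{21}\bigr\},
\end{equation}
with $C$ a continuous function of the parameters~\eqref{params}. The factor $\log n$ remains.
The equilibrium distributions of Part~I play no part here, and we prove nothing about them.

The idea is as follows. It is natural to compare~\eqref{disc-op} with the corresponding differential
operator, whose semigroup is given by an explicit Gaussian formula. Replacing second derivatives by second
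differences seems to cost a third derivative, and this is too large when the test function is only known
to be bounded. However, a second difference is an average of \emph{translates} of a second derivative.
If $U$ is uniform on the unit cube and independent of~$W$, then Condition~(a) makes the law of $W+U$ almost
invariant under all small translations, and not just under those in~$\Z^d$. So the replacement can be made inside
an expectation with respect to $\law(W+U)$, at a cost of $\e_1$ times a \emph{second} derivative.

The ingredients have a long history. The use of the Ornstein--Uhlenbeck semigroup in Stein's
method is due to Barbour (1990) and G\"otze (1991). Separate treatment of small times, and the logarithm that
results, are familiar from G\"otze (1991) and Rinott \& Rotar (1996). Adding a uniform vector, and
undoing this by rounding, is the device used by Carter (2002) and Ouimet (2021) for the multinomial
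distribution. Condition~(a) is used to save a difference in Barbour \& Xia (1999) and in Part~I, and
to pass between probability metrics in R\"ollin \& Ross (2015). Braverman \& Dai (2017) compare lattice and
diffusion generators on solutions of the diffusion's Stein equation. The work closest in method
is that of Fang (2014), who combines the continuous normal Stein equation with bounds on unit translates in
dimension one, where no logarithm is needed. For general~$d$, we know of no earlier proof of
Theorem~\ref{main} other than that in Parts I and~II. Barbour \& Xia (2019) and
Kurauskas (2026) quote the theorem or its consequences.

The paper is arranged as follows. Section~\ref{illus} displays the bound in the simplest case.
Theorem~\ref{main} is proved in Section~\ref{dn}, with the help of two elementary lemmas, whose proofs
are in Sections \ref{pf-shift} and~\ref{pf-ou}. Section~\ref{pairs}, which is not needed for
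Theorem~\ref{main}, applies the same argument to linear regression pairs.

\subsection{Illustration}\label{illus}

All the constants can be made explicit. For example, take $A=-I$ and $\Sigma=I$, so that $\sigma^2=2I$ and
$\Lbar=2$, and omit the truncation.

\begin{corollary}\label{standard}
With these choices, suppose that $n\ge2$, that $\E|W-nc|^2\le dn$, that Condition~{\rm(a)} holds, and that
\[
  |\E\,\tAn h(W)|\ \le\ 2\bigl(\e_{20}\|h\|_\infty+\e_{21}n^{1/2}\|\Delta h\|_\infty+\e_{22}n\|\Delta^2h\|_\infty\bigr)
\]
for all bounded~$h$. Then $\dtv(\law(W),\DN_d(nc,nI))$ is at most
\[
  4\bigl(\sqrt{d/n}+d\e_1+\e_{21}\bigr)+\bigl(\tfrac14dn^{-1/2}+d\e_1+\e_{20}+\e_{22}\bigr)\log n .
\]
\end{corollary}

For fixed~$d$, this is of order $O(n^{-1/2}\log n)$ when each~$\e$ is of order $O(n^{-1/2})$.
The constants are verified in Remark~\ref{versions}.

\section{Discrete normal approximation}\label{dn}

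Throughout this section, $n\ge2$ is a real number, $\mu:=nc$ is any point of~$\R^d$, and $A$, $\Sigma$ and~$\sigma^2$
are as in~\eqref{lyap}. We set
\[
  \lambda\ :=\ \lmin(\Sigma),\qquad \alpha\ :=\ \frac{\lmin(\sigma^2)}{2\lmax(\Sigma)},
\]
so that $\sigma^2\ge2\alpha\Sigma$ as quadratic forms. Let $W$ be a random vector in~$\Z^d$ with $\E|W|<\infty$, satisfying
Condition~(a) of Theorem~\ref{main}. Let $U$ be uniform on $[-\half,\half)^d$ and independent of~$W$, and let
\[
  Y\ :=\ W+U,\qquad Z\ \sim\ \NN_d(\mu,n\Sigma).
\]
Rounding to the nearest lattice point takes $Y$ to~$W$, and $\law(Z)$ to $\DN_d(\mu,n\Sigma)$. Hence
\begin{equation}\label{round}
  \dtv(\law(W),\DN_d(\mu,n\Sigma))\ \le\ \dtv(\law(Y),\law(Z)).
\end{equation}
For $g\colon\R^d\to\R$, with gradient $Dg$ and Hessian~$D^2g$, write $\|Dg\|_\infty:=\sup_x|Dg(x)|$ and
$\|D^2g\|_\infty:=\sup_x\|D^2g(x)\|$. Let $\CC$ be the class of bounded, twice continuously
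differentiable functions for which both are finite. For $g\in\CC$, the continuous analogue of~\eqref{disc-op} is
\[
  \An g(x)\ :=\ \frac n2\tr(\sigma^2D^2g(x))+Dg(x)^TA(x-\mu).
\]

The first lemma, proved in Section~\ref{pf-shift}, extends Condition~(a) to all translations.

\begin{lemma}\label{shift}
Let $\phi\colon\R^d\to\R$ be bounded and measurable. Then
\begin{enumerate}
\item[\rm(a)] $|\E\phi(Y+x)-\E\phi(Y)|\le2\e_1|x|_1\|\phi\|_\infty$ for all $x\in\R^d$;
\item[\rm(b)] $|\E D_j\phi(Y)|\le2\e_1\|\phi\|_\infty$, if $\phi$ has a bounded continuous gradient.
\end{enumerate}
\end{lemma}

The second, proved in Section~\ref{pf-ou}, collects standard properties of the semigroup generated by~$\An$.

\begin{lemma}\label{ou}
For each continuous $f\colon\R^d\to[0,1]$, there are functions $g_t\in\CC$, $t>0$, with values in $[0,1]$
and jointly smooth in $(t,x)$, such that
\begin{enumerate}
\item[\rm(a)] $\partial_tg_t=\An g_t$, and, for each~$x$, $g_t(x)\to f(x)$ as $t\to0$ and
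$g_t(x)\to\E f(Z)$ as $t\to\infty$;
\item[\rm(b)] $\|Dg_t\|_\infty\le(n\lambda u)^{-1/2}$ and $\|D^2g_t\|_\infty\le(n\lambda u)^{-1}$, where
$u:=e^{2\alpha t}-1$.
\end{enumerate}
\end{lemma}

Together, they give a criterion for discrete normal approximation in terms of~$\An$.

\begin{lemma}\label{criterion}
Suppose that, for some $a_0,a_1,a_2\ge0$ and all $g\in\CC$,
\begin{equation}\label{fine}
  |\E\An g(Y)|\ \le\ a_0\|g\|_\infty+a_1n^{1/2}\|Dg\|_\infty+a_2n\|D^2g\|_\infty .
\end{equation}
Then, with $b:=d\|\sigma^2\|\e_1+n^{-1}\|A\|\,\E|Y-\mu|$, we have
\begin{equation}\label{crit-bound}
  \dtv(\law(W),\DN_d(\mu,n\Sigma))\ \le\
  \frac1{2\alpha}\Bigl\{\frac{4b+\pi a_1}{\sqrt\lambda}+\Bigl(a_0+\frac{a_2}\lambda\Bigr)\log n\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\tr(\sigma^2D^2g)=\sum_jD_j[\sigma^2Dg]_j$, Lemma~\ref{shift}(b) gives a second, cruder estimate,
\begin{equation}\label{crude}
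  |\E\An g(Y)|\ \le\ bn\|Dg\|_\infty,\qquad g\in\CC.
\end{equation}
By~\eqref{round}, it suffices to bound $|\E f(Z)-\E f(Y)|$ for continuous $f\colon\R^d\to[0,1]$.
Integrate $\partial_tg_t(Y)=\An g_t(Y)$ over $[t_0,t_1]\subset(0,\infty)$ and take expectations;
Fubini's theorem applies, by Lemma~\ref{ou}(b) and because $\E|Y|<\infty$. Letting $t_0\to0$ and $t_1\to\infty$,
bounded convergence gives
\[
  |\E f(Z)-\E f(Y)|\ \le\ \int_0^\infty|\E\An g_t(Y)|\,dt
  \ =\ \frac1{2\alpha}\int_0^\infty|\E\An g_t(Y)|\,\frac{du}{1+u},
\]
where $u=e^{2\alpha t}-1$. For $u\notin[1/n,n]$, we use \eqref{crude} and Lemma~\ref{ou}(b). This range
contributes at most
\[
  b\sqrt{\frac n\lambda}\,\Bigl(\int_0^{1/n}u^{-1/2}\,du+\int_n^\infty u^{-3/2}\,du\Bigr)\ =\ \frac{4b}{\sqrt\lambda}
\]
to the last integral. For $u\in[1/n,n]$, we use~\eqref{fine} instead, obtaining at most
\[
  \int_{1/n}^n\Bigl(a_0+\frac{a_1}{\sqrt{\lambda u}}+\frac{a_2}{\lambda u}\Bigr)\frac{du}{1+u}
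  \ \le\ a_0\log n+\frac{\pi a_1}{\sqrt\lambda}+\frac{a_2}\lambda\log n .
\]
Adding the two contributions proves~\eqref{crit-bound}.
\end{proof}

We now pass from $\An$ to~$\tAn$. It is no harder to allow truncation to an arbitrary set, and we do not
require $\mu$ and~$n\Sigma$ to be the mean and covariance of~$W$.

\begin{theorem}\label{general}
Let $K\subset\Z^d$, and write $p:=\pr[W\notin K]$. Suppose that
\begin{enumerate}
\item[\rm(i)] $\E|W-\mu|^2\le dvn$, for some $v\ge1$;
\item[\rm(ii)] $\dtv(\law(W),\law(W+\ej))\le\e_1$ for $1\le j\le d$;
\item[\rm(iii)] every bounded $h\colon\Z^d\to\R$ satisfies
\[
  |\E\{\tAn h(W)I[W\in K]\}|\ \le\
  \Lbar\bigl(\e_{20}\|h\|_\infty+\e_{21}n^{1/2}\|\Delta h\|_\infty+\e_{22}n\|\Delta^2h\|_\infty\bigr).
\]
\end{enumerate}
Then, for a continuous function~$C$ of the parameters~\eqref{params},
\begin{multline}\label{gen-bound}
  \dtv(\law(W),\DN_d(\mu,n\Sigma))\\
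  \le\ C\bigl\{\bigl(d\sqrt{v/n}+d^{3/2}(\e_1+p)+\e_{20}+\e_{22}\bigr)\log n+\e_{21}\bigr\}.
\end{multline}
\end{theorem}

\begin{proof}
Suppose first that $K=\Z^d$. Given $g\in\CC$, define $h(w):=\E g(w+U)$. We have
\begin{align}
  \Delta_jg(y)&=\int_0^1D_jg(y+s\ej)\,ds,\label{diff1}\\
  \Delta^2_{jk}g(y)&=\int_0^1\!\!\int_0^1D^2_{jk}g(y+s\ej+re^{(k)})\,ds\,dr,\label{diff2}
\end{align}
so that $\|h\|_\infty\le\|g\|_\infty$, $\|\Delta h\|_\infty\le\|Dg\|_\infty$ and $\|\Delta^2h\|_\infty\le\|D^2g\|_\infty$.
Differences commute with the average over~$U$, and $Y-\mu=(W-\mu)+U$, so
\begin{align*}
  \E\,\tAn h(W)-\E\An g(Y)\ =\ &\frac n2\sum_{j,k}\sigma^2_{jk}\,\E\{\Delta^2_{jk}g(Y)-D^2_{jk}g(Y)\}\\
  &+\E\{(\Delta g(Y)-Dg(Y))^TA(W-\mu)\}\\
  &-\E\{Dg(Y)^TAU\}.
\end{align*}
By \eqref{diff2} and Lemma~\ref{shift}(a), applied to $\phi=D^2_{jk}g$, each expectation in the double sum
is at most $2\e_1\|D^2g\|_\infty$ in modulus. For the second term, \eqref{diff1} gives
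$|\Delta g-Dg|\le\half\sqrt d\,\|D^2g\|_\infty$, and~(i) gives $\E|W-\mu|\le\sqrt{dvn}$. For the third,
$|U|\le\half\sqrt d$. Using (iii) to bound $\E\,\tAn h(W)$, we conclude that~\eqref{fine} holds with
\begin{equation}\label{as}
\begin{aligned}
  a_0&=\Lbar\e_{20},\qquad a_1=\Lbar\e_{21}+\half\|A\|\sqrt{d/n},\\
  a_2&=\Lbar\e_{22}+\|\sigma^2\|_1\e_1+\half\|A\|\,d\sqrt{v/n}.
\end{aligned}
\end{equation}
Also, since $\E|Y-\mu|\le\sqrt{dvn}+\half\sqrt d$,
\begin{equation}\label{b}
  b\ \le\ d\|\sigma^2\|\e_1+\tfrac32\|A\|\sqrt{dv/n}.
\end{equation}
Substitute these into~\eqref{crit-bound}, and use $\|\sigma^2\|_1\le d^{3/2}\|\sigma^2\|$ and $\log n>\half$.
This gives~\eqref{gen-bound}, with a constant that is a continuous function of $\lambda$, $\Lbar/\alpha$, $\|A\|/\alpha$ and
$\|\sigma^2\|/\alpha$, and hence of the parameters~\eqref{params}.

For general~$K$, we may assume that $p\le\half$, since otherwise \eqref{gen-bound} is trivial for $C\ge4$.
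Let $W^*$ have the distribution of~$W$ conditional on $W\in K$, so that $\dtv(\law(W),\law(W^*))=p$.
Then $W^*$ satisfies (i) with $2v$ for~$v$, (ii) with $\e_1+2p$ for~$\e_1$, and (iii) with $\Z^d$ for~$K$
and each $\e_{2l}$ doubled. Apply the case already proved to~$W^*$, and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n\ge2$, and take $K:=\{w\colon|w-\mu|\le n\eta\}$. Since $\E|W-\mu|^2=\tr V\le dn$, Condition~(i)
of Theorem~\ref{general} holds with $v=1$, and Chebyshev's inequality gives $p\le d/(n\eta^2)$.
Condition~(ii) is~(a). Condition~(iii) follows from~(b), because the norms on a ball are no larger than those
on~$\Z^d$. Thus \eqref{gen-bound} yields~\eqref{better}, and so~\eqref{main-bound} holds with
$C(\eta):=(2+\eta^{-2})C$ and $n_0(\eta):=2$.
\end{proof}

\begin{remark}\label{versions}
The last assertion of Theorem~2.3 of Part~II is a version of Theorem~\ref{main} in the norm
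$|x|_\Sigma:=(x^T\Sigma^{-1}x)^{1/2}$. There, $c$ and~$\Sigma$ are arbitrary, $\E|W-nc|_\Sigma^2\le dvn$, and
$K=\{w\colon|w-nc|_\Sigma\le n\delta/3\}$. This version also follows from Theorem~\ref{general}, on replacing $v$ by
$\max\{1,v\lmax(\Sigma)\}$ in~(i) and noting that $p\le9dv/(n\delta^2)$.
For Corollary~\ref{standard}, put $\alpha=\lambda=v=\|A\|=1$, $\Lbar=\|\sigma^2\|=2$ and $\|\sigma^2\|_1=2d$
in \eqref{crit-bound}, \eqref{as} and~\eqref{b}.
\end{remark}

\section{Linear regression pairs}\label{pairs}

The examples in Part~II are all treated by way of a pair $(W,W')$ with an approximately linear regression, as in
Stein (1986) and Reinert \& R\"ollin (2009). For such a pair, \eqref{fine} can be checked directly by
Taylor's formula, without using $\tAn$ or any truncation.

Let $W$ and~$W'$ be identically distributed in~$\Z^d$, with finite mean~$\mu$. Suppose that $\xi:=W'-W$ has a finite
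third moment, and that $\sigma^2:=\E\{\xi\xi^T\}$ is positive definite. Given $n\ge2$ and a Hurwitz
matrix~$A$, let $\Sigma$ solve~\eqref{lyap}, and define $R_1$ and~$R_2$ by
\begin{equation}\label{regr}
\begin{aligned}
  \E\{\xi\mid W\}&=n^{-1}A(W-\mu)+n^{-1/2}R_1(W),\\
  \E\{\xi\xi^T\mid W\}&=\sigma^2+R_2(W).
\end{aligned}
\end{equation}
Let $\e_1$ be as in Condition~(a), and set
\[
  \e_1(\xi)\ :=\ \max_{1\le j\le d}\dtv(\law(W\mid\xi),\law(W+\ej\mid\xi)).
\]
In this section and in Section~\ref{pf-moment}, $C$ denotes a continuous function of $\|A\|$ and of the extreme
eigenvalues of $\sigma^2$ and~$\Sigma$, which may change from line to line. The only information that we need about
the spread of~$W$ is the following, proved in Section~\ref{pf-moment}.

\begin{lemma}\label{moment}
For such a pair, $\E|W-\mu|\le Cn^{1/2}(d^{1/2}+\E|R_1(W)|)$.
\end{lemma}

\begin{theorem}\label{pair-thm}
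For such a pair,
\begin{multline*}
  \dtv(\law(W),\DN_d(\mu,n\Sigma))\ \le\ C\bigl(\sqrt{d/n}+d\e_1+\E|R_1(W)|\bigr)\\
  +C\bigl(\E\|R_2(W)\|_1+d^{1/2}\E\{|\xi|^3\e_1(\xi)\}\bigr)\log n .
\end{multline*}
\end{theorem}

\begin{proof}
Take $U$ independent of $(W,W')$, so that $Y+\xi=W'+U$ has the same law as~$Y$. For $g\in\CC$, we have
\[
  g(Y+\xi)-g(Y)\ =\ \xi^TDg(Y)+\half\xi^TD^2g(Y)\xi+T,
\]
where
\[
  T\ :=\ \int_0^1(1-s)\,\xi^T\{D^2g(Y+s\xi)-D^2g(Y)\}\xi\,ds.
\]
Multiply by~$n$ and take expectations, conditioning on $(W,U)$ in the first two terms on the right. By~\eqref{regr},
\begin{multline*}
  0\ =\ \E\An g(Y)+\E\{Dg(Y)^T(n^{1/2}R_1(W)-AU)\}\\
  +\frac n2\E\,\tr(R_2(W)D^2g(Y))+n\E T.
\end{multline*}
Lemma~\ref{shift}(a), applied conditionally on~$\xi$ with $\phi=\xi^T(D^2g)\xi$, gives
\[
  |\E\{T\mid\xi\}|\ \le\ \tfrac13|\xi|_1|\xi|^2\e_1(\xi)\|D^2g\|_\infty.
\]
Hence \eqref{fine} holds with $a_0=0$, $a_1=\E|R_1(W)|+\half\|A\|\sqrt{d/n}$ and
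\[
  a_2\ =\ \half\E\|R_2(W)\|_1+\tfrac13d^{1/2}\E\{|\xi|^3\e_1(\xi)\}.
\]
Now apply Lemma~\ref{criterion}, using Lemma~\ref{moment} to bound~$b$.
\end{proof}

\begin{remark}
With the standardization $\|A\|=1$ of Remark~3.1 in Part~II, \eqref{regr} is the regression condition of
Theorem~3.4 of that paper. The bound above involves the same error quantities, with smaller powers of~$d$, except that the
Lyapunov ratio is absent. The additional moment conditions imposed there on~$R_1(W)$ are not required.
\end{remark}

\section{Technicalities}\label{tech}

\subsection{Proof of Lemma~\ref{shift}}\label{pf-shift}

The density~$q$ of~$Y$ takes the value $\pr[W=w]$ on the cell $w+[-\half,\half)^d$. Write
$\theta(x):=\int|q(y-x)-q(y)|\,dy$. For $0\le s\le1$, translation by $-s\ej$ moves a part of the cell of~$w$, of volume~$s$,
into the cell of $w-\ej$, and keeps the rest in the cell of~$w$. Therefore
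\[
  \theta(s\ej)\ =\ s\sum_{w\in\Z^d}\bigl|\pr[W=w-\ej]-\pr[W=w]\bigr|\ \le\ 2s\e_1.
\]
The function~$\theta$ is even and subadditive, and any~$x$ is a sum of vectors $\pm s\ej$, with $0\le s\le1$, whose
lengths add up to~$|x|_1$. Hence $\theta(x)\le2\e_1|x|_1$, which gives~(a). For~(b), take $x=s\ej$ in~(a), divide
by~$s$ and let $s\to0$. \hfill$\qed$

\subsection{Proof of Lemma~\ref{ou}}\label{pf-ou}

Let $\Sigma_t:=\Sigma-e^{At}\Sigma e^{A^Tt}$. Then $\Sigma_0=0$, and $\Sigma_t'=e^{At}\sigma^2e^{A^Tt}$
by~\eqref{lyap}, so that $\Sigma_t$ is positive definite for $t>0$. With $G_t\sim\NN_d(0,n\Sigma_t)$, define
\[
  F_t(z)\ :=\ \E f(\mu+z+G_t),\qquad g_t(x)\ :=\ F_t(e^{At}(x-\mu)).
\]
The density of~$G_t$ satisfies the heat equation with diffusion matrix $n\Sigma_t'$, and hence $F_t$ is smooth, with
$\partial_tF_t=\frac n2\tr(\Sigma_t'D^2F_t)$. Since $Dg_t=e^{A^Tt}DF_t$ and $D^2g_t=e^{A^Tt}(D^2F_t)e^{At}$, with
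$F_t$ evaluated at $e^{At}(x-\mu)$, the chain rule gives $\partial_tg_t=\An g_t$. The limits in~(a) hold because
$(e^{At},\Sigma_t)$ tends to $(I,0)$ as $t\to0$, and to $(0,\Sigma)$ as $t\to\infty$.

For~(b), let $M_t:=e^{-At}\Sigma e^{-A^Tt}$. Then $M_0=\Sigma$, and, again by~\eqref{lyap},
\[
  M_t'\ =\ e^{-At}\sigma^2e^{-A^Tt}\ \ge\ 2\alpha M_t,
\]
so that $M_t\ge e^{2\alpha t}\Sigma$. Thus $e^{-At}G_t$ has covariance matrix $n(M_t-\Sigma)\ge\beta^2I$, where
$\beta^2:=n\lambda u$. It is therefore distributed as $\beta N+H$, with $N$ standard normal in~$\R^d$ and $H$ independent of~$N$.
It follows that $g_t(x)=\E\phi(x+\beta N)$, where
\[
  \phi(y)\ :=\ \E f(\mu+e^{At}(y-\mu+H))\ \in\ [0,1].
\]
Differentiating the density of $x+\beta N$ with respect to~$x$ gives, for any unit vector~$z$,
\begin{align*}
  z^TDg_t(x)&=\beta^{-1}\E\{(\phi(x+\beta N)-\half)\,z^TN\},\\
  z^TD^2g_t(x)z&=\beta^{-2}\E\{(\phi(x+\beta N)-\half)\,((z^TN)^2-1)\};
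\end{align*}
the constant~$\half$ can be subtracted because $z^TN$ and $(z^TN)^2-1$ have mean zero. Both expectations are at most~$1$
in modulus, which proves~(b). \hfill$\qed$

\subsection{Proof of Lemma~\ref{moment}}\label{pf-moment}

Write $X:=W-\mu$ and $\psi(x):=(dn+|x|_\Sigma^2)^{1/2}$. By the concavity of the square root,
\[
  \psi(X+\xi)-\psi(X)\ \le\ \frac{X^T\Sigma^{-1}\xi}{\psi(X)}+\frac{|\xi|_\Sigma^2}{2\sqrt{dn}},
\]
and the left hand side has mean zero. Now~\eqref{lyap} implies that
\[
  x^T\Sigma^{-1}Ax\ =\ -\half x^T\Sigma^{-1}\sigma^2\Sigma^{-1}x\ \le\ -\alpha|x|_\Sigma^2 .
\]
Furthermore, $|x|_\Sigma^2/\psi(x)\ge|x|_\Sigma-\sqrt{dn}$, $|x|_\Sigma\le\psi(x)$ and
$\E|\xi|_\Sigma^2\le d\|\sigma^2\|/\lambda$. Taking expectations and using~\eqref{regr}, we obtain
\[
  \frac\alpha n\bigl(\E|X|_\Sigma-\sqrt{dn}\bigr)\ \le\ \frac{\E|R_1(W)|}{\sqrt{n\lambda}}
     +\frac{\|\sigma^2\|}{2\lambda}\sqrt{\frac dn}.
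\]
Since $|X|\le\lmax(\Sigma)^{1/2}|X|_\Sigma$, the lemma follows. \hfill$\qed$

\end{document}
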